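# The maximum degree conjecture for the inversion diameter holds asymptotically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Havet, Hörsch and Rambaud conjectured that a graph of maximum degree $\Delta$ has inversion diameter at most $\Delta$, and proved the bound $2\Delta-1$. Arana et al. proved the conjecture asymptotically for triangle-free graphs. We prove the bound $(1+o(1))\Delta$ for all graphs. It follows that a graph with $m$ edges has inversion diameter at most $(\sqrt2+o(1))\sqrt m$. Both leading constants are optimal.

## 1. Introduction

*Inverting* a vertex set in an oriented graph reverses every arc inside that set. The *inversion diameter* $\operatorname{diam}(G)$ of a finite simple graph $G$ is the largest number of inversions needed to transform one orientation of $G$ into another. By [1, Observation 2.2], $\operatorname{diam}(G)\le t$ if and only if for every $\pi:E(G)\to\mathbb F_2$ there are vectors $z_v\in\mathbb F_2^t$ with $z_u\cdot z_v=\pi(uv)$ on every edge.

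Havet, Hörsch and Rambaud [1] conjectured that $\operatorname{diam}(G)\le\Delta$, where $\Delta$ is the maximum degree. They showed that complete graphs attain this value. The best previous results are the following.

- For all graphs, $\operatorname{diam}(G)\le2\Delta-1$ [1].
- For triangle-free graphs, Arana et al. [2] proved $\operatorname{diam}(G)\le\Delta+\lfloor\log_2\Delta\rfloor$, extending a bound of [1] for bipartite graphs.
- The conjecture holds for $\Delta\le3$ [1, 3].
- For graphs with $m$ edges, Bo, Li, Lian and Yan [4] proved $\operatorname{diam}(G)\le2\sqrt m$. They showed that the conjecture would give the optimal constant $\sqrt2$.

The bound of [2] in terms of the acyclic chromatic number has since been made sharp by Wang and Yang [5]. Here we remove the triangle-free hypothesis from the maximum degree theorem of [2], with an error term $o(\Delta)$.

**Theorem 1.** *For every $\varepsilon>0$ there is a constant $C_\varepsilon$ such that every graph $G$ satisfies*
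$$\operatorname{diam}(G)\le(1+\varepsilon)\Delta(G)+C_\varepsilon .$$

**Corollary 2.** *The largest inversion diameter of a graph with $m$ edges is $(\sqrt2+o(1))\sqrt m$.*

The exact conjecture remains open. We use the regularity lemma, so for triangle-free graphs the error term of [2] is smaller than ours.

**Method.** As in [1], and as in the orthogonal representations of Lovász, Saks and Schrijver [6], we choose the vectors one at a time. We keep the vectors already chosen in the neighbourhood of each remaining vertex linearly independent. To do this in dimension close to $\Delta$, we need the Gram matrix between two neighbourhoods to have large rank.

We show that a large rank deficit can be traced back in time to a biclique, whose Gram matrix is prescribed (Sections 4 and 5). Section 3 ensures that these prescribed matrices have large enough rank. Section 2 adds a few edges so that near-bicliques cause no difficulty.

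Our vertex order is maximum cardinality search in the complement. The idea of using it comes from Hall's work on real orthogonal representations [7]. No result of [6] or [7] is used.

**Conventions.** All linear algebra is over $\mathbb F_2$. Open and closed neighbourhoods are written $N(v)$ and $N[v]$. A *biclique* is a pair $(A,B)$ of vertex sets with $B\subseteq N[a]$ for every $a\in A$. The two sets may overlap or be empty.

## 2. Tame supergraphs

Call a graph *$(\gamma,\eta,\Delta)$-tame* if each vertex $a$ has a *cleaning map* $\operatorname{cl}_a$, sending each $S\subseteq N[a]$ to a subset of $S$, with the following property. For every chain
$$N[a]\supseteq S_1\supseteq B_1\supseteq S_2\supseteq B_2\supseteq\cdots,\qquad B_i=\operatorname{cl}_a(S_i),$$

- **(T1)** $\sum_i|S_i\setminus B_i|\le\gamma\Delta$;
- **(T2)** at most $\gamma\Delta$ vertices $z$ satisfy $1\le|B_i\setminus N[z]|\le\eta\Delta$ for some $i$.

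**Lemma 3.** *For $K\ge1$ and $\xi>0$ there is $\beta>0$ such that the following holds for large $\Delta$. For every graph $F$ on at most $K\Delta$ vertices there are disjoint vertex sets $C_1,\dots,C_k$ (cells), a number $\theta>0$ with $k\theta\le\xi\Delta$, and a supergraph $F'$ on $V(F)$, such that:*

1. *at most $\xi\Delta$ vertices lie outside the cells, and each degree increases by at most $\xi\Delta$;*
2. *if $(C_i,C_j)$ is not a biclique of $F'$, and $Z\subseteq C_i$ and $B\subseteq C_j$ each have more than $\theta$ elements, then $|B\setminus N_{F'}[z]|>\beta\Delta$ for some $z\in Z$.*

*Proof.* Pad $F$ with isolated vertices to order $n=\lceil K\Delta\rceil$, and let $\sigma$ be small in terms of $K$ and $\xi$. Szemerédi's regularity lemma [8] gives an exceptional set of size at most $\sigma n$ and $k$ equal parts, with $1/\sigma\le k\le k_0(\sigma)$, such that all but $\sigma k^2$ pairs of parts are $\sigma$-regular.

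Add all missing edges inside parts, in irregular pairs, and in pairs of density above $1-3\sigma$. This adds at most $5\sigma n^2$ edges, so at most $10\sigma n^2/(\xi\Delta)$ vertices gain more than $\xi\Delta$ edges. Remove these vertices and the padding from the parts to obtain the cells. Keep only the new edges with both ends in cells, and put $\theta=\sigma n/k$. For small $\sigma$, property 1 holds and $k\theta\le\xi\Delta$.

A pair as in property 2 comes from an unchanged regular pair of density at most $1-3\sigma$. Hence $(Z,B)$ has density at most $1-2\sigma$, and some $z\in Z$ misses at least $2\sigma|B|>2\sigma^2\Delta/k_0$ vertices of $B$. ∎

**Lemma 4.** *For $\gamma\in(0,1)$ there is $\eta>0$ such that, for large $\Delta$, every graph $G$ of maximum degree at most $\Delta$ has a $(\gamma,\eta,\Delta)$-tame supergraph $H$ on the same vertex set $V$, of maximum degree at most $(1+\gamma)\Delta$.*

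*Proof.* Put $g=\gamma/4$, $\delta_1=g^2/100$ and $\delta=\delta_1g^2/10$.

**Regions.** Take a maximal family of edge-disjoint subgraphs of $G$, called *spots*, each with at most $4\Delta$ vertices and minimum degree at least $\delta_1\Delta$. Each vertex lies in at most $1/\delta_1$ spots. We claim:

> $(\dagger)$ If $|B|\le3\Delta$, $|Z|=\lceil g\Delta\rceil$, and each $z\in Z$ has at least $g\Delta/2$ $G$-neighbours in $B$, then some spot contains at least $\delta\Delta$ vertices of $Z$.

By maximality, $Z\cup B$ spans at most $4\delta_1\Delta^2$ edges outside the spots. So some $b\in B$ is joined to at least $g^2\Delta/10$ vertices of $Z$ by edges of spots. One of the spots containing $b$ proves $(\dagger)$.

For $S\subseteq V$, let $S^+$ be the set of vertices with at least $\delta\Delta/2$ $G$-neighbours in $S$. Then $|S^+|\le2|S|/\delta$. Also, if each vertex lies in at most $\mu$ sets $S$ of a family, then each vertex lies in at most $2\mu/\delta$ of the sets $S^+$.

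To each spot, with vertex set $S$, associate the *region* $S^+\cup(S^+)^+$. There is $K=K(\gamma)\ge1$ such that each region has at most $K\Delta$ vertices and each vertex lies in at most $K$ regions. Put $\alpha=\delta g^2/(100K)$.

**Adding edges.** Colour the regions with $s=\lceil K^2/\alpha\rceil$ colours, minimising $\sum|R\cap R'|$ over pairs of regions of the same colour. We have $\sum_{R'\ne R}|R\cap R'|\le K^2\Delta$, so each region $R$ shares at most $\alpha\Delta$ vertices with other regions of its colour. Remove these vertices to obtain $R^\circ$. The sets $R^\circ$ of any one colour are disjoint.

Let $\xi_1=\alpha/2$, let $\beta_l$ be given by Lemma 3 for $K$ and $\xi_l$, and let $\xi_{l+1}=\min(\xi_l,\beta_l)/4$. For $l=1,\dots,s$ in turn, apply Lemma 3 with $\xi_l$ to the current graph induced on each $R^\circ$ of colour $l$. Call the final graph $H$.

Each degree increases by at most $\alpha\Delta$ in total, and by at most $\beta_l\Delta/2$ after round $l$. Put $\eta=\min(\alpha,\beta_1/2,\dots,\beta_s/2)$. Every region $R$ now has $k_R$ cells, covering all but $2\alpha\Delta$ of its vertices, and a threshold $\theta_R$ with $k_R\theta_R\le\alpha\Delta$. Property 2 of Lemma 3 holds for these cells in $H$, with $\eta$ in place of $\beta$.

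**Cleaning.** Fix $a$, and call $R$ *relevant* if $|R\cap N_H[a]|\ge g\Delta/2$. At most $6K/g$ regions are relevant. Form a list of pairs consisting of $(V,g\Delta)$ and, for each relevant $R$:

- the pair $(C,\theta_R)$ for each cell $C$ of $R$;
- the pair $(O_R,8\alpha\Delta)$, where $O_R$ is the set of vertices of $V$ outside the cells of $R$.

To compute $\operatorname{cl}_a(S)$, repeatedly take the first listed pair $(T,\theta)$ with $0<|S\cap T|\le\theta$ and replace $S$ by $S\setminus T$. Along a chain, each pair is used at most once. The total loss is therefore at most $g\Delta+(6K/g)\cdot9\alpha\Delta\le\gamma\Delta$, which proves (T1).

For (T2), choose an index $i(z)$ for each vertex $z$ counted there, and sort these vertices by index. We may assume that there are more than $\lceil g\Delta\rceil$ of them. Let $Z$ consist of the first $\lceil g\Delta\rceil$, and call the others *late*. Let $B=B_{i(z)}$ for the last $z\in Z$.

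The set $B$ is cleaned and nonempty, so $|B|>g\Delta$. Each vertex of $Z$ is $G$-adjacent to all but $3\alpha\Delta$ vertices of $B$. Let $S$ be the vertex set of the spot given by $(\dagger)$, and let $R$ be its region. A vertex of $B\setminus S^+$ is non-adjacent in $G$ to at least half of $Z\cap S$, so $|B\setminus S^+|\le6\alpha\Delta$. Thus $R$ is relevant and $|B\cap O_R|\le8\alpha\Delta$. Since $B$ is cleaned, it lies entirely in the cells of $R$.

For a late $z$ we have $B_{i(z)}\subseteq B$ and $|B_{i(z)}|>g\Delta$. So $z$ has at least $(g-9\alpha)\Delta\ge\delta\Delta/2$ $G$-neighbours in $S^+$, and hence $z\in R$.

Consider a cell $C$ of $R$ containing late vertices, and let $z$ be the last of them. Some vertex of $B_{i(z)}\setminus N_H[z]$ lies in a cell $C'$. Then $(C,C')$ is not a biclique, and $|B_{i(z)}\cap C'|>\theta_R$. Every late vertex in $C$ misses at most $\eta\Delta$ vertices of $B_{i(z)}\cap C'$. By property 2, $C$ contains at most $\theta_R$ late vertices.

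The number of vertices counted in (T2) is thus at most $\lceil g\Delta\rceil+3\alpha\Delta\le\gamma\Delta$. ∎

## 3. The order and the diagonal

From now on, neighbourhoods and distances refer to a graph $H$ with vertex set $V$. For an order $v_1,\dots,v_n$ of $V$, write
$$V_j=\{v_1,\dots,v_j\},\qquad N_j(v)=N(v)\cap V_j,\qquad d_j(v)=|N_j(v)|.$$
Fix a *greedy* order, in which each $v_j$ minimises $d_{j-1}$ on $V\setminus V_{j-1}$. Put $\tau(v_j)=d_{j-1}(v_j)$. Then:

> **(G)** If $i\le j$ and $v\notin V_j$, then $v$ has at most $d_j(v)-\tau(v_i)$ neighbours among $v_i,\dots,v_j$.

**Lemma 5.** *For every $\pi:E(H)\to\mathbb F_2$ there are $s\in\mathbb F_2^V$ and a symmetric $V\times V$ matrix $\omega$ with zero diagonal such that $\omega(u,v)=\pi(uv)+s_us_v$ on edges, and*
$$|A|+|B|-\operatorname{rank}\omega[A,B]\le\max(d_j(v),d_j(w))+1\tag{1}$$
*whenever $v,w\notin V_j$ and $(A,B)$ is a biclique with $A\subseteq N_j(v)$ and $B\subseteq N_j(w)$.*

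*Proof.* Let $\Pi$ be the symmetric matrix equal to $\pi$ on edges and to $0$ on non-edges, with its diagonal still to be chosen. Write $r(A,B)=\operatorname{rank}\Pi[A,B]$ and $f(A,B)=|A|+|B|-r(A,B)$. Adding a row or a column increases $f$ by at most one. We choose the diagonal entries in order, so that:

- **(a$_j$)** $f(A,B)\le\max(d_j(v),d_j(w))$ for all $v,w,A,B$ as in the statement;
- **(b$_j$)** $f(A,B)\le\tau(v_j)+1$ for every biclique inside $V_j$ with $v_j\in A\cap B$.

This suffices: take $s$ to be the diagonal of $\Pi$, and put $\omega=\Pi+ss^{\mathsf T}$.

*Proof of* (a$_j$), *assuming* (a$_i$) *for $i<j$ and* (b$_i$) *for $i\le j$.* We may assume that $A$ and $B$ are nonempty and, by symmetry, that the last vertex $b$ of $B$ is not later than the last vertex of $A$.

Suppose $b\in A$. The part of the biclique up to $b$ has $f\le\tau(b)+1$. By (G), at most $d_j(v)-\tau(b)-1$ rows remain, and the bound follows.

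Otherwise let $v_i$ be the first vertex of $A$ after $b$. Applying (a$_{i-1}$) to $v$ and $v_i$ gives $f(A\cap V_{i-1},B)\le d_{i-1}(v)$. At most $d_j(v)-d_{i-1}(v)$ rows remain, and again the bound follows.

*Achieving* (b$_{j+1}$). Let $u=v_{j+1}$. By (a$_j$) with $v=w=u$, every biclique inside $N_j(u)$ has $f\le\tau(u)$. Call it *tight* if equality holds. We need a value of $\Pi(u,u)$ for which adding row and column $u$ increases the rank of every tight biclique.

Write $r_e$ for the rank when $\Pi(u,u)=e$. Suppose that for each $e\in\{0,1\}$ there is a tight $(A_e,B_e)$ with $r_e(A_e+u,B_e+u)=r(A_e,B_e)$. The pairs
$$(A,B)=(A_0\cap A_1,\,B_0\cup B_1),\qquad(A',B')=(A_0\cup A_1,\,B_0\cap B_1)$$
are bicliques inside $N_j(u)$. Tightness therefore gives
$$r(A,B)+r(A',B')\ge r(A_0,B_0)+r(A_1,B_1).$$

Ranks of submatrices satisfy the standard inequality
$$r(I,J)+r(I',J')\ge r(I\cap I',J\cup J')+r(I\cup I',J\cap J'),$$
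which is submodularity of column rank in the matrix $[\,\mathrm{Id}\mid\Pi\,]$. Applying it to $(A_e+u,B_e+u)$ and $(A_{1-e}+u,B_{1-e})$ gives
$$r(A_0,B_0)+r(A_1,B_1)\ge r_e(A+u,B+u)+r(A',B').$$
Hence $r_e(A+u,B+u)=r(A,B)$ for both values of $e$.

This is impossible. If bordering a matrix $\Lambda$ preserves its rank, then the new row is $\lambda^{\mathsf T}\Lambda$ and the new column is $\Lambda\mu$ for some $\lambda,\mu$. The corner must be $\lambda^{\mathsf T}\Lambda\mu$, which is determined by that row and column. ∎

## 4. Choosing the vectors

**Proposition 6.** *For $\varepsilon\in(0,1)$ there is $\gamma\in(0,\varepsilon)$ such that the following holds for every $\eta>0$ and all large $\Delta$. Let $H$ be $(\gamma,\eta,\Delta)$-tame, with maximum degree at most $\Delta$ and a greedy order. Let $\omega$ be symmetric with zero diagonal and satisfy (1). Put $c=\varepsilon\Delta$, and let $W$ be a space of dimension $t\in[\Delta+2c,\Delta+2c+2]$ with a nondegenerate alternating form. Then there are $x_v\in W$ with $\langle x_u,x_v\rangle=\omega(u,v)$ on every edge.*

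The proof occupies this section and the next. Set
$$m_0=\lfloor2/\varepsilon\rfloor+1,\qquad M=2^{m_0},\qquad h=\lceil3/\varepsilon\rceil,$$
$$J=(M+1)(Mh+1)^M,\qquad\gamma=\frac{\varepsilon}{50J},\qquad L=\sqrt\Delta.$$

At *time $i$* the vectors on $V_i$ have been chosen. Let $U_i(S)$ be the span of $\{x_u:u\in S\cap V_i\}$. For $v\notin V_i$, put $U_i(v)=U_i(N(v))$ and $E_i(v)=U_i(v)^\perp$. Let $\rho_i(v,w)$ be the rank of the form on $E_i(v)\times E_i(w)$. Equivalently, it is the codimension of $E_i(v)\cap U_i(w)$ in $E_i(v)$.

We maintain two invariants, both trivial at time $0$.

- **(I1)** The equations on edges inside $V_i$ hold. For each $v\notin V_i$, the vectors on $N_i(v)$ are linearly independent.
- **(I2)** If $v,w\notin V_i$ are at distance at most $3$, possibly equal, then
$$\rho_i(v,w)\ge c+\Delta-\max(d_i(v),d_i(w)).$$

### Tests

A *test* at time $i$ is a tuple $\Theta=(A_1,\dots,A_p;\,B_1,\dots,B_q;\,R,C)$ of vertex sets, with $1\le p,q\le M+1$, such that:

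- $(R,C)$ is a biclique disjoint from $V_i$;
- each $a\in R$ satisfies $B_k\subseteq N[a]$ for some $k$;
- each $b\in C$ satisfies $A_k\subseteq N[b]$ for some $k$.

The sets $A_k$ and $B_k$ are its *supports*. Put $Y=\bigcap_kU_i(A_k)$ and $X=\bigcap_kU_i(B_k)$. For $a\notin V_i$, let $\ell_a$ be the linear functional on $U_i(a)$ with $\ell_a(x_u)=\omega(a,u)$ for $u\in N_i(a)$.

The *row space* of the test is $Y\oplus\mathbb F_2^R$, and its *column space* is $X\oplus\mathbb F_2^C$. Pair them bilinearly, using the values $\langle y,x\rangle$, $\ell_a(x)$, $\ell_b(y)$ and $\omega(a,b)$ for $y\in Y$, $x\in X$, $a\in R$ and $b\in C$. This pairing is known at time $i$. Once the vertices of $R\cup C$ receive vectors satisfying the edge equations, it agrees with the form of $W$ under the substitution $a\mapsto x_a$.

Let $K(\Theta)$ be the subspace of the column space orthogonal to the row space. We write its elements as $(x,T)$ with $T\subseteq C$. The *deficiency* of the test is
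$$\operatorname{def}\Theta=\dim(\text{row space})+\dim(\text{column space})-\operatorname{rank}=\dim Y+|R|+\dim K(\Theta).$$
We use the same notion for any pairing of two spaces. It has the following property, and the same with rows and columns exchanged.

> **(D)** Restricting the column space to a subspace $X'$ lowers the deficiency by the codimension of $K\cap X'$ in the kernel $K$. This is at most the codimension of $X'$.

Finally, define
$$\mathcal S(\Theta)=\Big\{(x,T)\in W\oplus\mathbb F_2^C:\ \langle y,x\rangle=\sum_{b\in T}\ell_b(y)\text{ for all }y\in Y\Big\},$$
$$F_{kl}(\Theta)=U_i(B_k)+\{x\in U_i(B_l):(x,T)\in\mathcal S(\Theta)\text{ for some }T\}.$$

### The rule

Let $r=r(\varepsilon,\eta)$ be a constant, fixed in Claim 1 below. A vertex set is *simple with centre $v$* if it can be built in at most $r$ steps from sets $N[a]$ and intervals $[a,a']$ of the order, using the operations
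$$\cap,\qquad\cup,\qquad\setminus,\qquad\operatorname{cl}_a,\qquad B\mapsto\{z:B\subseteq N[z]\},$$
where all named vertices $a,a'$ are within distance $4$ of $v$. A test is simple with centre $v$ if all its sets are. Each centre has $\Delta^{O(1)}$ simple sets and tests, where the exponent depends only on $\varepsilon$ and $\eta$.

Suppose the invariants hold at time $i-1$, and let $u=v_i$. The vectors satisfying the equations between $u$ and $N_{i-1}(u)$ form a coset of $E_{i-1}(u)$. All probabilities refer to a uniform choice of $x_u$ in this coset.

Let $a\notin V_{i-1}$ be within distance $3$ of $u$, and let $F\supseteq U_{i-1}(a)$ be a subspace with $\dim F/U_{i-1}(a)\le s$. By (I2) and the greedy order, for every $y\in W$,
$$\Pr[x_u\in y+F]\le2^{\,s-\rho_{i-1}(u,a)},\qquad\rho_{i-1}(u,a)\ge c+\Delta-d_{i-1}(a)\ge c.\tag{2}$$

Consider the following events. Here $S$ and $\Theta$ range over the simple sets and the simple tests at time $i-1$ whose centre is within distance $5$ of $u$.

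- **(B1)** $x_u\in U_{i-1}(S)$.
- **(B2)** $x_u\in F_{kl}(\Theta)$, for given indices $k,l$.
- **(B3)** $\langle x_u,x\rangle=\sum_{b\in T}\omega(u,b)$ for all $(x,T)\in K(\Theta)$.
- **(B4)** The $\Delta^{O(1)}$ events specified in the proof of Lemma 8.

**Choose $x_u$ outside every listed event that has probability at most $2^{-L}$.** This is possible because there are $\Delta^{O(1)}<2^L$ events.

For the rest of the proof, assume that the invariants hold at all times before $j$, so that the vectors on $V_j$ have been chosen. We must prove the invariants at time $j$.

### Two consequences of the rule

**Lemma 7.** *Let $i\le j$ and $z\notin V_i$. Let $S\supseteq N[z]$ be simple with centre $v$, with $|S\setminus N[z]|\le c/2$. Suppose that all vertices of $S$ are within distance $3$ of $z$ and within distance $5$ of $v$. Then the vectors on $S\cap V_i$ are linearly independent.*

*Proof.* When a vertex of $S\cap V_i$ received its vector, the event (B1) for $S$ had probability at most $2^{-c/2}$, by (2) with $a=z$. It was therefore avoided. ∎

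Taking $S=N[z]$ and $v=z$ proves (I1) at time $j$.

Fix a vertex $v$. A *representation* of $y\in W$ at time $i$ is a set $S$ with $\sum_{u\in S}x_u=y$ such that $S\subseteq N_i(a)$ for some $a\in N(v)\setminus V_i$.

**Lemma 8.** *For every $v$ and every $i\le j$, no vector has $M$ distinct representations at time $i$.*

*Proof.* Let $Z_i^m$ be the set of vectors with at least $2^m$ representations at time $i$. For $a\in N(v)\setminus V_i$, put
$$\mu_i^m(a)=2^{-d_i(a)}\,|Z_i^m\cap U_i(a)|.$$
We prove by induction on $i$ that $\mu_i^m(a)\le2^{-mc/2}$ for $0\le m\le m_0$. Since $m_0c/2>\Delta$, this gives the lemma. The case $m=0$ is trivial, and $\mu_0^m(a)=0$ for $m\ge1$.

Let $m\ge1$ and $u=v_i$. Call $y\in Z_i^m\cap U_i(a)$ *mixed* if some of its representations contain $u$ and some do not. If none contains $u$, then $y\in Z_{i-1}^m\cap U_{i-1}(a)$. If all contain $u$, then $u\in N(a)$ and $y+x_u\in Z_{i-1}^m\cap U_{i-1}(a)$. So the unmixed vectors contribute at most $\mu_{i-1}^m(a)$ to $\mu_i^m(a)$.

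Mixed vectors exist only if $u$ has a neighbour in $N(v)$, which happens at no more than $\Delta^2$ steps. If $y$ is mixed, we can write $\{y,y+x_u\}=\{y',y''\}$ with
$$y'\in Z_{i-1}^{m-1}\cap U_{i-1}(a'),\qquad y''\in U_{i-1}(a''),$$
where $a',a''\in N(v)\setminus V_{i-1}$ and $a\in\{a',a''\}$. In particular, $x_u\in y'+U_{i-1}(a'')$.

There are at most $2\Delta$ pairs $(a',a'')$. Write $d=d_{i-1}$. For each pair, induction and (2) bound the expected number of such $y'$ by
$$2^{\,d(a')-(m-1)c/2}\cdot2^{\,d(a'')-\Delta-c}\le2^{\,d(a)-c-(m-1)c/2}.$$
Each $y'$ accounts for at most two vectors $y$.

The events (B4) are the following, one for each $v$ within distance $2$ of $u$, each $a$ and each $m$: the number of mixed vectors exceeds $2^L$ times its expectation. By Markov's inequality they are avoided. Summing over the steps gives
$$\mu_i^m(a)\le4\Delta^3\,2^{\,L-c-(m-1)c/2}\le2^{-mc/2}.\qquad∎$$

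## 5. Tracing a rank deficit back to a biclique

Suppose that (I2) fails at time $j$ for $v,w$, and put $D=\max(d_j(v),d_j(w))$. The test $(N[v];N[w];\varnothing,\varnothing)$ at time $j$ has deficiency
$$t-\rho_j(v,w)>D+c.$$
We transform it into a test at time $0$ with $R\subseteq N_j(v)$ and $C\subseteq N_j(w)$, losing at most $c/4$ of its deficiency. At time $0$ the deficiency is $|R|+|C|-\operatorname{rank}\omega[R,C]$, which is at most $D+1$ by (1). This contradiction will prove (I2).

### The procedure

Each support is created as a set $N[a]$, and we call $a$ its *owner*. Whenever a support is created or changed, we immediately replace it by its image under $\operatorname{cl}_a$. This includes the two initial supports, so $A_1$ is owned by $v$ and $B_1$ by $w$. Supports are listed in order of creation.

For $i=j,j-1,\dots,1$, let $u=v_i$ and apply the following steps to the current test at time $i$.

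**Step 1.** Put $X^-=\bigcap_kU_{i-1}(B_k)$. If $u$ belongs to every $B_k$, replace $X$ by its subspace $X^-\oplus\mathbb F_2x_u$, and call the second summand *column $u$*. Otherwise replace $X$ by $X^-$. Treat $Y$ in the same way, using $Y^-=\bigcap_kU_{i-1}(A_k)$. This may produce a *row $u$*.

**Step 2.** If there is a row $u$, move it into $R$ if $B_k\subseteq N[u]$ for some $k$, and delete it otherwise. Treat a column $u$ symmetrically. Moving a row or column does not change the pairing. The result is a test $\Theta'$ at time $i-1$.

Deleting a row or column lowers the deficiency only if it is a linear combination of the remaining ones. So if Step 2 lowers the deficiency, then either a deleted row $u$ is orthogonal to $K(\Theta')$, or the symmetric statement holds for a deleted column.

**Step 3.** This step is performed only if Step 2 lowered the deficiency, and on one side only. We describe the case of a deleted row orthogonal to $K(\Theta')$; the other case is symmetric. No $B_k$ is contained in $N[u]$. Use the first of these rules that applies.

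- **(a)** If $|B_k\setminus N[u]|\le\eta\Delta$ for some $k$, do nothing.
- **(b)** If some $B_k$ meets $N[u]$ and $|B_k\setminus N[u]|\le c/2$, replace that $B_k$ by $B_k\cap N[u]$.
- **(c)** Otherwise append $N[u]$ as a new support on the $B$-side. If that side now has $M+1$ supports, perform a merge.

A *merge* is defined as follows. The owners of $B_2,\dots,B_{M+1}$ lie in $N(v)\setminus V_{i-1}$. Each $x\in X$ has a unique representation inside each of these $M$ supports, and it depends linearly on $x$. By Lemma 8, two of these representations coincide. So $X$ is covered by $\binom M2$ subspaces, one for each pair of supports.

Hence, for some $k<l$, the representations inside $B_k$ and $B_l$ agree on a subspace of $X$ of codimension at most $2m_0$. This subspace lies in $U_{i-1}(B_k\cap B_l)$. Replace $B_k$ by $B_k\cap B_l$ and discard $B_l$. We say that $B_k$ *absorbs* $B_l$. By (D), this costs at most $2m_0$ before cleaning.

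### Basic properties

Let $P$ consist of $R$ and all owners so far of supports on the $B$-side. Define $Q$ in the same way from $C$ and the $A$-side. At time $i$, both sets are disjoint from $V_i$.

The first support on each side is never discarded. Hence $P\subseteq\{w\}\cup N_j(v)$ and $R\subseteq N_j(v)$, and symmetrically for $Q$ and $C$. Supports only shrink or are absorbed, so:

> **(W1)** Every $a\in P$ satisfies $B_k\subseteq N[a]$ for some current $B_k$. The symmetric statement holds for $Q$.

Let $a\in P\setminus\{w\}$ and $b\in Q\setminus\{v\}$, with $b$ earlier than $a$ in the order. When $b$ entered $Q$, it lay in every $B_k$, and $a$ was already in $P$. By (W1) and symmetry:

> **(W2)** $(P\setminus\{w\},Q\setminus\{v\})$ is a biclique. In particular, any $a\in P$ and $b\in Q$ are within distance $3$.

These facts confirm that the procedure produces tests.

**Claim 1.** *At most $J$ supports are created on each side. For a suitable $r=r(\varepsilon,\eta)$, all tests in the procedure, and the sets $B_k\cup N[u]$ and $A_k\cup N[u]$ at Step 3, are simple with centre $v$.*

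*Proof.* Define the *height* of a support $B$ as $\lceil2|B|/c\rceil$, which is at most $h$. When rule (c) creates $B_l\subseteq N[u]$, every older $B_k$ has greater height than $B_k\cap N[u]$. So if $B_k$ absorbs $B_l$, then the height of $B_k$ drops during the lifetime of $B_l$, the merge included.

The height of a support drops at most $h$ times, and each time at most $M$ other supports are present on its side. Thus a support absorbs at most $Mh$ others. In the forest recording absorptions, all ancestors of a support are present when it is created. The forest therefore has depth at most $M$. It has at most $M+1$ roots, and hence at most $J$ nodes.

Each use of rule (b) removes more than $\eta\Delta$ vertices, so it occurs at most $2/\eta$ times per support. The supports therefore change a bounded number of times, and each is built in a bounded number of permitted steps.

Between two changes, the vertices added to $R$ are exactly the members of an interval of the order that lie in
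$$\bigcap_kA_k\ \cap\ \bigcup_k\{z:B_k\subseteq N[z]\}.$$
If any are added, the ends of the interval can be taken in $N(v)$. The same holds for $C$, with $N(w)$. All named vertices are within distance $4$ of $v$, and the number of steps is bounded in terms of $\varepsilon$ and $\eta$ alone. ∎

**Claim 2.** *Cleaning and Steps 2 and 3 lower the deficiency by at most $c/4$ in total.*

*Proof.* Consider Step 3 for a deleted row. The event (B3) occurred for $\Theta'$. Its probability is $2^{-m}$, where $m$ is the codimension of
$$\{(x,T)\in K(\Theta'):x\in U_{i-1}(u)\}$$
in $K(\Theta')$. The event was not avoided, so $m<L$. By (D), replacing $X$ by $X\cap U_{i-1}(u)$ costs less than $L$.

Rule (c) makes exactly this replacement, before cleaning and merging. So does rule (b). Indeed, $B_k$ lies in a closed neighbourhood and meets $N[u]$, so its vertices are within distance $3$ of $u$. Lemma 7 applies to $B_k\cup N[u]$ and gives
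$$U_{i-1}(B_k)\cap U_{i-1}(u)=U_{i-1}(B_k\cap N[u]).$$

Step 2 costs at most $2$, and only when Step 3 follows. For each support, cleaning costs at most $\gamma\Delta$ by (T1) and (D), and rule (a) is used at most $\gamma\Delta$ times by (T2). The total cost is at most
$$2J\big(3\gamma\Delta+(2/\eta+1)(L+2+2m_0)\big)\le c/4$$
for large $\Delta$. ∎

**Claim 3.** *Step 1 never lowers the deficiency.*

*Proof.* Consider Step 1 at time $i$, and assume the claim for the steps already performed. By Claim 2, the current test has deficiency at least $D+3c/4$.

For $x\in X$, let $\lambda_k(x)$ be the coefficient of $x_u$ in the unique expansion of $x$ over $B_k\cap V_i$; it is zero if $u\notin B_k$. The linear map $\lambda=(\lambda_1,\dots,\lambda_q)$ has kernel $X^-$. Step 1 restricts $X$ to the vectors for which all the $\lambda_k$ are equal.

Let $\Theta^-$ be the test with the same sets, viewed at time $i-1$. Its spaces are $X^-$ and $Y^-$, each of codimension at most $M+1$. Hence
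$$\operatorname{def}\Theta^-\ge D+c/2.\tag{3}$$

We show that if $(x,T)$ lies in the column space and is orthogonal to $Y^-$, then all the $\lambda_k(x)$ are equal. By (D), restricting $X$ then costs nothing. The restricted space still contains $X^-$, so the symmetric argument shows that restricting $Y$ also costs nothing. In what follows, $d,\rho,U,E$ refer to time $i-1$.

*Degree bounds.* Every $a\in P$ satisfies
$$d(a)\le D-|C|.\tag{4}$$
This is clear for $a=w$. For any other $a$, the members of $C$ before $a$ are adjacent to $a$ by (W2), so there are at most $\tau(a)-d(a)$ of them. By (G), at most $D-\tau(a)$ members of $C$ remain. This proves (4). Symmetrically, $d(b)\le D-|R|$ for all $b\in Q$.

Let $a^*$ be the first vertex of $R$, or $w$ if $R$ is empty. By (G), $d(a^*)\le D-|R|$. Define $b^*\in Q$ symmetrically. Then
$$d(a^*),\ d(b^*)\le D-\max(|R|,|C|).\tag{5}$$

Suppose that the $\lambda_k(x)$ are not all equal. By (W1), some support lies in $N[a^*]$. Pair it with a support having the opposite coefficient, and take the owner of the latter. We obtain indices $k,l$ and vertices $a,a'\in P$ with
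$$\lambda_k(x)=1,\quad\lambda_l(x)=0,\quad B_k\subseteq N[a],\quad B_l\subseteq N[a'],\quad a^*\in\{a,a'\}.$$
Here $u\in B_k$, so $u$ is adjacent to $a$ and within distance $5$ of $v$. Whichever of $a,a'$ equals $a^*$, inequalities (4) and (5) give
$$d(a)+\max(d(a'),d(b^*))\le2D-|R|-|C|.$$
Therefore, by (2), (W2) and (I2),
$$\rho(u,a)+\rho(a',b^*)\ge2c+2(\Delta-D)+|R|+|C|.\tag{6}$$

*An avoided event.* We have $(x,T)\in\mathcal S:=\mathcal S(\Theta^-)$, $x\in U(B_l)$ and $x+x_u\in U(B_k)$. Hence $x_u\in F:=F_{kl}(\Theta^-)$. We bound the probability of this event.

Let $\mathcal S_l$ consist of the elements of $\mathcal S$ whose first coordinate lies in $U(B_l)$. The form is nondegenerate, so $\dim\mathcal S=t+|C|-\dim Y^-$. Since $Y^-\subseteq U(b^*)$, the space $\mathcal S$ contains $E(b^*)\oplus0$. Since $U(B_l)\subseteq U(a')$, it follows that $\mathcal S_l$ has codimension at least $\rho(a',b^*)$ in $\mathcal S$.

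Moreover, $K(\Theta^-)\subseteq\mathcal S_l$, and the first coordinates of its elements lie in $U(B_k)\subseteq U(a)$. Thus
$$\dim\frac{F+U(a)}{U(a)}\le\dim\mathcal S_l-\dim K(\Theta^-)\le t+|R|+|C|-\operatorname{def}\Theta^--\rho(a',b^*).$$
Combining this with (2), (3) and (6), and using $D\le\Delta$, gives
$$\log_2\Pr[x_u\in F]\le t-(D+c/2)-2c-2(\Delta-D)\le2-c/2\le-L.$$
This event is of type (B2), so it was avoided, a contradiction. ∎

Claims 2 and 3 give the contradiction described at the start of this section. Hence (I2) holds at time $j$, and Proposition 6 follows by induction. ∎

## 6. Proofs of the main results

**Proof of Theorem 1.** Fix $\varepsilon\in(0,1)$. Take $\gamma$ from Proposition 6, and then $\eta$ from Lemma 4. Let $\Delta$ be large, let $G$ have maximum degree at most $\Delta$, and let $\pi:E(G)\to\mathbb F_2$.

The supergraph $H$ from Lemma 4 has maximum degree at most $\Delta'=\lfloor(1+\gamma)\Delta\rfloor$, and it is $(\gamma,\eta/2,\Delta')$-tame. Extend $\pi$ arbitrarily to $H$, and take $s$ and $\omega$ from Lemma 5.

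Let $t$ be the least even integer with $t\ge(1+2\varepsilon)\Delta'$, and let $W$ be the space of even-weight vectors in $\mathbb F_2^{t+1}$. The all-ones vector $\mathbf 1$ satisfies $\mathbf1\cdot\mathbf1=1$ and $W=\mathbf1^\perp$. So the dot product on $W$ is alternating and nondegenerate.

Take the vectors $x_v\in W$ given by Proposition 6, and put $z_v=x_v+s_v\mathbf1$. On every edge,
$$z_u\cdot z_v=\omega(u,v)+s_us_v=\pi(uv).$$
Hence
$$\operatorname{diam}(G)\le t+1\le(1+2\varepsilon)(1+\varepsilon)\Delta+3.$$
This holds whenever $\Delta\ge\max(\Delta(G),\Delta_0)$, where $\Delta_0$ depends only on $\varepsilon$. Rescaling $\varepsilon$ proves the theorem. ∎

**Proof of Corollary 2.** The lower bound comes from $\operatorname{diam}(K_n)=n-1$ [1], adding isolated edges as needed.

For the upper bound we delete vertices, as in [4]. Repeatedly delete a vertex of maximum degree, and let $\Delta_i$ be the maximum degree after $i$ deletions. Put $k=\min_i(i+\Delta_i)$. Then $m=\sum_i\Delta_i\ge k(k+1)/2$, so $k\le\sqrt{2m}$.

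Deleting a vertex lowers the inversion diameter by at most one [1, Lemma 2.1]. At an index $i$ attaining the minimum, Theorem 1 gives
$$\operatorname{diam}(G)\le i+(1+\varepsilon)\Delta_i+C_\varepsilon\le(1+\varepsilon)\sqrt{2m}+C_\varepsilon.\qquad∎$$
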